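\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath}
\usepackage{amsthm}

\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\newtheorem{exm}[df]{Example}
\theoremstyle{plain}
\newtheorem{pro}[df]{Proposition}
\newtheorem{lem}[df]{Lemma}
\newtheorem{theo}[df]{Theorem}
\newtheorem{cor}[df]{Corollary}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\newcommand{\f}{\varphi}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\set}[2]{\left\{#1\,\middle|\,#2\right\}}
\newcommand{\AW}{$AW${\rm*}-algebra}
\newcommand{\AWf}{$AW${\rm*}-factor}
\newcommand{\Jsi}{Jordan {\rm*}-isomorphism}

\begin{document}

\begin{center}
{\Large\bf Spectral order isomorphisms of \AWf{}s:\\[2pt] a short proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
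\end{center}

{\small\textbf{Abstract:}
Bohata proved that, for \AWf{}s of Type~I, spectral order isomorphisms between
self-adjoint parts, positive parts, or sets of effects are composed of a
continuous function calculus and an isomorphism of projection lattices. We give
a short proof which treats the three domains at once and uses only the spectral
theorem and comparability of projections. It involves no atoms, and so it
establishes the theorem for \AWf{}s of every type. The known description of
spectral order orthoisomorphisms is recovered as a consequence.}

\section{Introduction}

Two self-adjoint operators need not have a supremum in the L\"owner order
$\leq$. Olson \cite{Ol71} discovered that one does get a lattice by comparing
their spectral families instead. For self-adjoint elements $x$ and $y$ of an
\AW{}, with spectral families $(E^x_\la)_{\la\in\rr}$ and
$(E^y_\la)_{\la\in\rr}$, write $x\preceq y$ when $E^y_\la\leq E^x_\la$ for all
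$\la$. This relation is the {\it spectral order}. A bijection between two sets
of self-adjoint elements which preserves it in both directions is a
{\it spectral order isomorphism}.

Such a map can be produced by applying a strictly increasing bijection $f$ to
the spectrum and an isomorphism $\tau$ of projection lattices to the spectral
projections. Maps of this kind go back to Turilova \cite{Tu14} and are called
canonical. Moln\'ar and \v{S}emrl \cite{MS07} and, in dimension two, Moln\'ar
and Nagy \cite{MN16} determined the spectral order automorphisms of Hilbert
space effects and of Hermitian matrices. Bohata
\cite[Corollary~4.2, Theorems~4.5 and~4.7]{Bo19} showed that, for \AWf{}s of
Type~I, all spectral order isomorphisms between sets of effects, between
positive parts, and between self-adjoint parts are canonical. This confirmed a
conjecture from \cite{MS07}. He later reduced the problem for direct sums of
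factors to the individual summands \cite{Bo22}.

The proof in \cite{Bo19} has several stages. On effects, it characterizes
multiples of atomic projections, compares their suprema, and then invokes a
theorem of Hamhalter and Turilova \cite[Theorem~4.3]{HT17}, by which an
automorphism preserving scalar multiples of all projections is canonical.
Central elements are identified with the distributive elements of the lattice,
using infinite distributivity and a description of central projections from
\cite{HT17}. Two further arguments carry the result from effects to positive
operators and from these to self-adjoint operators.

Our purpose is to derive the theorem directly from two elementary observations.
First, an element $z$ of a factor is a scalar exactly when each $x$ is
determined by $x\vee z$ and $x\wedge z$ (Proposition~\ref{scalars}). Second, the
inequality $E^x_\la\leq E^y_\mu$ can be expressed through the spectral order and
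the scalars, even when $\la\neq\mu$ (Lemma~\ref{comparison}). It follows that,
for any spectral order isomorphism $\f$, one may simply define $f$ and $\tau$ by
$$
\f(\la\unit)=f(\la)\unit,\qquad \tau(E^x_\la)=E^{\f(x)}_{f(\la)}.
$$
No earlier result on spectral order isomorphisms is used. The argument is the
same for the three domains and for factors of all types (Theorem~\ref{main}).
For Types~II and~III the conclusion appears to be new.

The idea of locating the scalars by a lattice property is taken from
\cite[Proposition~3.8]{Bo19}. The cancellation property, which we use in place
of distributivity, is familiar from the theory of standard and neutral elements
of lattices \cite[Chapter~III]{Gr11}. The closest predecessors of our criterion
for being canonical (Theorem~\ref{criterion}) are \cite[Theorem~4.3]{HT17},
mentioned above, and \cite[Theorem~5]{HT16}, in which the map is assumed to
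preserve both scalars and orthogonality.

The final section, on which the main theorem does not depend, concerns
{\it spectral order orthoisomorphisms}. These are the spectral order
isomorphisms $\f$ for which $xy=0$ is equivalent to $\f(x)\f(y)=0$. We deduce
their description, obtained in \cite{Bo19,HT16,HT17}, from the canonical form
and Dye's theorem.

\section{Preliminaries}

We collect the standard facts that will be needed; a general reference for
\AW{}s is \cite{Be72}. Let $\Mcal$ be a nonzero \AW{} with self-adjoint part
$\Mcal_{sa}$. Its projections form a complete lattice $P(\Mcal)$. If $\Mcal$ is
a factor, then any two projections are comparable in the sense of Murray and von
Neumann \cite[\S14]{Be72}. Thus, for nonzero $p_1,p_2\in P(\Mcal)$, there is a
nonzero partial isometry $v\in\Mcal$ with $v^*v\leq p_1$ and $vv^*\leq p_2$. In
a factor of Type~I, that is, in the algebra of all bounded operators on a
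Hilbert space, an operator of rank one will do.

By a {\it spectral family} we mean an increasing family $(E_\nu)_{\nu\in\rr}$ in
$P(\Mcal)$ which is right continuous, i.e.\ $E_\nu=\bigwedge_{\mu>\nu}E_\mu$,
and which equals $0$ near $-\infty$ and $\unit$ near $+\infty$. The spectral
theorem provides a bijection $x\mapsto(E^x_\nu)_{\nu\in\rr}$ from $\Mcal_{sa}$
onto the set of spectral families. Here $\unit-E^x_\nu$ is the support
projection of $(x-\nu\unit)^+$. Equivalently, if $x$ is viewed as a function in
a maximal abelian *-subalgebra $C(X)$, then $E^x_\nu$ is the characteristic
function of the interior of $\set{t\in X}{x(t)\leq\nu}$. Three facts can be read
off from this description.
\begin{itemize}
\item[(S1)] The spectrum $\sigma(x)$ lies in $[\al,\beta]$ if and only if
$E^x_\nu=0$ for $\nu<\al$ and $E^x_\beta=\unit$, that is, if and only if
$\al\unit\preceq x\preceq\beta\unit$.
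\item[(S2)] If $p\in P(\Mcal)$ and $\al<\beta$, then the spectral family of
$\al p+\beta(\unit-p)$ takes the values $0$, $p$, $\unit$ on $(-\infty,\al)$,
$[\al,\beta)$, $[\beta,\infty)$, respectively.
\item[(S3)] If $f$ is continuous and strictly increasing on an interval
containing $\sigma(x)$ and $\la$, then $E^{f(x)}_{f(\la)}=E^x_\la$.
\end{itemize}

The poset $(\Mcal_{sa},\preceq)$ is a lattice, with operations given by Olson's
formulas
\begin{equation}\label{operations}
E^{x\vee y}_\nu=E^x_\nu\wedge E^y_\nu,\qquad
E^{x\wedge y}_\nu=\bigwedge_{\mu>\nu}(E^x_\mu\vee E^y_\mu).
\end{equation}
Indeed, the right-hand sides are the greatest spectral family below, and the
least spectral family above, those of $x$ and $y$. In particular,
\begin{equation}\label{truncation}
E^{x\vee\la\unit}_\nu=
\begin{cases}0,&\nu<\la;\\ E^x_\nu,&\nu\geq\la,\end{cases}
\qquad
E^{x\wedge\la\unit}_\nu=
\begin{cases}E^x_\nu,&\nu<\la;\\ \unit,&\nu\geq\la.\end{cases}
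\end{equation}

Throughout the paper, $I\subseteq\rr$ is an interval with nonempty interior
$I^\circ$, and
$$
\Mcal_I=\set{x\in\Mcal_{sa}}{\sigma(x)\subseteq I}.
$$
By (S1), this is a sublattice of $(\Mcal_{sa},\preceq)$. The choices $I=[0,1]$,
$I=[0,\infty)$, and $I=\rr$ give the set of effects $\mathcal{E}(\Mcal)$, the
positive part $\Mcal_+$, and $\Mcal_{sa}$. The {\it scalars} of $\Mcal_I$ are
the elements $\la\unit$ with $\la\in I$.

\begin{exm}
A strictly increasing bijection $f:I\to I$ is continuous, and (S3) shows that
$x\mapsto f(x)$ is a spectral order automorphism of $\Mcal_I$. Next, let
$\tau:P(\Mcal)\to P(\Ncal)$ be a {\it projection isomorphism}, i.e.\ an order
isomorphism between the projection lattices of two \AW{}s. It preserves $0$,
$\unit$, and all infima, and so it induces a bijection between spectral
families. Hence
$$
E^{\Theta_\tau(x)}_\nu=\tau(E^x_\nu),\qquad\nu\in\rr,
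$$
defines a spectral order isomorphism $\Theta_\tau:\Mcal_{sa}\to\Ncal_{sa}$. It
satisfies $\Theta_\tau(\la\unit)=\la\unit$ for all $\la\in\rr$, and therefore
$\Theta_\tau(\Mcal_I)=\Ncal_I$ by (S1).
\end{exm}

We call $\f:\Mcal_I\to\Ncal_I$ {\it canonical} if, for some $f$ and $\tau$ as in
the example, $\f(x)=\Theta_\tau(f(x))$ for all $x\in\Mcal_I$. For the three
intervals above, this is the definition used in \cite{Bo19}.

\section{Spectral order on AW*-algebras}

Our first task is to recognize the scalars from the order alone.

\begin{pro}\label{scalars}
For an \AWf{} $\Mcal$ and $z\in\Mcal_I$, the following are equivalent:
\begin{enumerate}
\item $z$ is a scalar.
\item If $x,y\in\Mcal_I$ satisfy $x\vee z=y\vee z$ and $x\wedge z=y\wedge z$,
then $x=y$.
\end{enumerate}
\end{pro}
\begin{proof}
$(i)\Rightarrow(ii)$. By (\ref{truncation}), $x\vee\la\unit$ determines
$E^x_\nu$ for $\nu\geq\la$, and $x\wedge\la\unit$ determines it for $\nu<\la$.

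$(ii)\Rightarrow(i)$. Suppose that $z$ is not a scalar, and choose
$$
\min\sigma(z)<\al<\beta<\max\sigma(z).
$$
Then $\al,\beta\in I$, and (S1) gives $E^z_\al\neq0$ and $E^z_\beta\neq\unit$.
Take a nonzero partial isometry $v$ with $e=v^*v\leq E^z_\al$ and
$p=vv^*\leq\unit-E^z_\beta$. As $ep=0$, the elements $e,v^*,v,p$ form a system
of $2\times2$ matrix units. Therefore
$$
q=\tfrac12(e+v^*+v+p)
$$
is a projection with $q\leq e+p$ and $pqp=\frac12p$. In particular, $q\neq p$.

Let $r$ be a projection with $e\leq r\leq\unit-p$. We claim that
\begin{equation}\label{complements}
q\wedge r=0=p\wedge r,\qquad q\vee r=p+r=p\vee r.
\end{equation}
Since $rv=rpv=0$, we have $q\wedge r\leq rqr=\frac12e$, and so the projection
$q\wedge r$ is zero. Since $r\leq q\vee r\leq p+r$, the difference
$s=p+r-(q\vee r)$ is a subprojection of $p$ orthogonal to $q$. Thus
$0=sqs=s(pqp)s=\frac12s$, which proves the claim.

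Now consider the distinct elements $x=\al p+\beta(\unit-p)$ and
$y=\al q+\beta(\unit-q)$ of $\Mcal_I$. For every $\nu\in\rr$,
$$
E^x_\nu\wedge E^z_\nu=E^y_\nu\wedge E^z_\nu,\qquad
E^x_\nu\vee E^z_\nu=E^y_\nu\vee E^z_\nu.
$$
Indeed, by (S2), for $\nu\in[\al,\beta)$ this is (\ref{complements}) with
$r=E^z_\nu$, while $E^x_\nu=E^y_\nu$ for all other $\nu$. By (\ref{operations}),
$x\vee z=y\vee z$ and $x\wedge z=y\wedge z$. Hence (ii) fails.
\end{proof}

Once the scalars are known, the order allows us to compare spectral projections
taken at different points.

\begin{lem}\label{comparison}
Let $\Mcal$ be an \AW{} and let $x,y\in\Mcal_I$. Suppose that $\al,\la,\mu\in I$
satisfy $\al<\beta$, where $\beta=\min\{\la,\mu\}$.
\begin{enumerate}
\item The set
$\set{z\in\Mcal_I}{\al\unit\preceq z,\ x\preceq z\vee\la\unit}$
has a least element in the spectral order. We denote it by $x_{\al,\la}$.
\item $E^x_\la\leq E^y_\mu$ if and only if
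$y_{\al,\mu}\wedge\beta\unit\preceq x_{\al,\la}$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) By (\ref{truncation}), the two conditions on $z$ say that $E^z_\nu=0$ for
$\nu<\al$ and $E^z_\nu\leq E^x_\nu$ for $\nu\geq\la$. Since $E^z_\nu$ increases
with $\nu$, they hold precisely when $E^z_\nu\leq F_\nu$ for all $\nu$, where
$$
F_\nu=\begin{cases}
0,&\nu<\al;\\
E^x_\la,&\al\leq\nu<\la;\\
E^x_\nu,&\nu\geq\la.
\end{cases}
$$
This is a spectral family, and the corresponding operator lies in $\Mcal_I$ by
(S1). It is thus the required least element.

(ii) By the formula just found and (\ref{truncation}), the spectral family of
$y_{\al,\mu}\wedge\beta\unit$ takes the values $0$, $E^y_\mu$, $\unit$ on
$(-\infty,\al)$, $[\al,\beta)$, $[\beta,\infty)$, respectively. On the first and
third intervals it always majorizes $F_\nu$. On the second, it does so if and
only if $E^x_\la\leq E^y_\mu$.
\end{proof}

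\section{Spectral order isomorphisms}

The preceding lemma yields a criterion which holds in all \AW{}s.

\begin{theo}\label{criterion}
For \AW{}s $\Mcal,\Ncal$ and a spectral order isomorphism
$\f:\Mcal_I\to\Ncal_I$, the following are equivalent:
\begin{enumerate}
\item $\f$ maps the scalars of $\Mcal_I$ onto the scalars of $\Ncal_I$.
\item $\f$ is canonical.
\end{enumerate}
\end{theo}
\begin{proof}
$(i)\Rightarrow(ii)$. The equation $\f(\la\unit)=f(\la)\unit$ defines a strictly
increasing bijection $f:I\to I$. Note that $f(I^\circ)=I^\circ$.

Let $x,y\in\Mcal_I$ and $\la,\mu\in I^\circ$. Put $\beta=\min\{\la,\mu\}$ and
choose $\al\in I$ with $\al<\beta$. An order isomorphism preserves suprema,
infima, and least elements of subsets. Hence Lemma~\ref{comparison}(i) gives
$$
\f(x_{\al,\la})=\f(x)_{f(\al),f(\la)},\qquad
\f(y_{\al,\mu}\wedge\beta\unit)=\f(y)_{f(\al),f(\mu)}\wedge f(\beta)\unit.
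$$
Applying Lemma~\ref{comparison}(ii) in $\Mcal$ and in $\Ncal$, we obtain
\begin{equation}\label{key}
E^x_\la\leq E^y_\mu\quad\Longleftrightarrow\quad
E^{\f(x)}_{f(\la)}\leq E^{\f(y)}_{f(\mu)}.
\end{equation}
By (S2), every projection in $\Mcal$ equals $E^x_\la$ for some $x\in\Mcal_I$ and
$\la\in I^\circ$, and likewise in $\Ncal$. Consequently, (\ref{key}) shows that
$$
\tau(E^x_\la)=E^{\f(x)}_{f(\la)},\qquad x\in\Mcal_I,\ \la\in I^\circ,
$$
is a well-defined map of $P(\Mcal)$ onto $P(\Ncal)$ which preserves the order in
both directions. So $\tau$ is a projection isomorphism.

By (S3), $E^{\f(x)}_\nu=\tau(E^{f(x)}_\nu)$ for $\nu\in I^\circ$. In other
words, the spectral families of $\f(x)$ and $\Theta_\tau(f(x))$ agree on
$I^\circ$. Both are $0$ for $\nu<\inf I$ and $\unit$ for $\nu\geq\sup I$. If
$\inf I$ is finite, they also agree at that point by right continuity. Thus
$\f(x)=\Theta_\tau(f(x))$.

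$(ii)\Rightarrow(i)$. We have $\Theta_\tau(f(\la\unit))=f(\la)\unit$ for
$\la\in I$, and $f(I)=I$.
\end{proof}

We arrive at the main theorem. For factors of Type~I and the three particular
domains listed in it, this is the result of \cite{Bo19}.

\begin{theo}\label{main}
Let $\Mcal$ and $\Ncal$ be \AWf{}s of arbitrary types. Then all spectral order
isomorphisms $\f:\Mcal_I\to\Ncal_I$ are canonical. This applies, in particular,
to spectral order isomorphisms $\mathcal{E}(\Mcal)\to\mathcal{E}(\Ncal)$,
$\Mcal_+\to\Ncal_+$, and $\Mcal_{sa}\to\Ncal_{sa}$.
\end{theo}
\begin{proof}
Both $\f$ and $\f^{-1}$ preserve condition (ii) of Proposition~\ref{scalars}.
Hence $\f$ maps the scalars onto the scalars, and Theorem~\ref{criterion}
applies.
\end{proof}

The restriction to factors cannot be dropped. As noted in \cite{Bo22}, the map
$(x,y)\mapsto(x,y^3)$ on the self-adjoint part of a direct sum of two copies of
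a Type~I factor is a spectral order automorphism which is not canonical.

\section{Spectral order orthoisomorphisms}

Here we need one further result, namely Hamhalter's extension
\cite[Theorem~4.3]{Ha15} of Dye's theorem. It states that if $\Mcal$ and $\Ncal$
are \AW{}s and $\Mcal$ has no direct summand of Type~I$_2$, then any bijection
$P(\Mcal)\to P(\Ncal)$ preserving orthogonality in both directions extends to a
\Jsi{} $\Mcal\to\Ncal$, i.e.\ to a linear bijection preserving squares and
adjoints. With it, Theorems~5.1, 5.3, and~5.6 of \cite{Bo19} have a common
proof.

\begin{theo}\label{ortho}
Let $I$ be $[0,1]$, $[0,\infty)$, or $\rr$. Let $\Mcal$ and $\Ncal$ be \AW{}s,
where $\Mcal$ has no direct summand of Type~I$_2$. Suppose that a spectral order
orthoisomorphism $\f:\Mcal_I\to\Ncal_I$ maps the scalars onto the scalars. Then
$$
\f(x)=\psi(f(x)),\qquad x\in\Mcal_I,
$$
for a unique strictly increasing bijection $f:I\to I$ and a unique \Jsi{}
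$\psi:\Mcal\to\Ncal$.
\end{theo}
\begin{proof}
By Theorem~\ref{criterion}, we can write $\f(x)=\Theta_\tau(f(x))$. Since $0$ is
orthogonal to itself, $f(0)=0$, and so $f(1)>0$. For $p\in P(\Mcal)$, we have
$f(p)=f(1)p$, and (S2) gives
$$
\f(p)=f(1)\bigl(\unit-\tau(\unit-p)\bigr).
$$
The bijection $p\mapsto\unit-\tau(\unit-p)$ therefore preserves orthogonality in
both directions and extends to a \Jsi{} $\psi$. Then $\psi(\unit)=\unit$ and
$\tau(p)=\unit-\psi(\unit-p)=\psi(p)$ for all $p\in P(\Mcal)$.

A \Jsi{} preserves positive parts and, in both directions, projections and the
L\"owner order. As $\unit-E^x_\nu$ is the least projection majorizing
$c(x-\nu\unit)^+$ for some $c>0$, it follows that
$E^{\psi(x)}_\nu=\psi(E^x_\nu)$. Hence $\Theta_\tau=\psi$ on $\Mcal_{sa}$, and
$\f$ has the stated form. Finally, $f$ is determined by the action of $\f$ on
scalars. Then $\psi$ is determined on $\Mcal_I$, which spans $\Mcal$.
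\end{proof}

\begin{cor}
Let $I$ be as in Theorem~\ref{ortho}, and let $\Mcal$ and $\Ncal$ be \AWf{}s
with $\Mcal$ not of Type~I$_2$. Then the conclusion of that theorem holds for
every spectral order orthoisomorphism $\f:\Mcal_I\to\Ncal_I$.
\end{cor}
\begin{proof}
The hypothesis on scalars is satisfied by Proposition~\ref{scalars}.
\end{proof}

\end{document}
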